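\documentclass[prl,twocolumn,notitlepage]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Extensive chaos with permanently frozen density in disordered lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that chaos does not enforce thermalisation in the discrete nonlinear Schr\"odinger equation (DNLS), however large the lattice and however long the waiting time. The on-site potential is arbitrary; we only require the interaction energy to exceed a fixed multiple of the hopping. Every state is then close, on every site, to a state whose density profile stays frozen forever. If the profile contains a finite density of resonant three-site clusters, the frozen trajectories carry an ergodic measure with extensive Kolmogorov-Sinai entropy and extensively many positive Lyapunov exponents. The confinement needs no energy barrier, and no constant depends on the lattice size or the disorder. The trajectories are constructed by action minimisation. Whether they have positive Liouville measure is left open.
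\end{abstract}

\maketitle

\paragraph{Introduction}
This Letter concerns the relation between chaos and thermalisation for a Bose-Einstein condensate in a disordered optical lattice, as described by the DNLS. We ask: can a trajectory be chaotic and still retain a non-thermal density distribution \emph{forever}, at finite density and in an arbitrarily large lattice?

In simulations of the clean lattice, a positive maximum Lyapunov exponent (mLE) goes together with thermalisation \cite{cas09}. Tieleman, Skokos and Lazarides \cite{tsl} found that disorder spoils this connection: they observed chaotic trajectories whose density remained confined. Their evidence is numerical, covers $10^5$ tunnelling times and at most 500 sites, and leaves open that Arnold diffusion eventually releases every such trajectory. We show that it does not. Any density profile can be frozen for all times, and the frozen motion can be extensively chaotic.

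Earlier work controls confinement and chaos separately. Self-trapping holds for all times, but relies on energy conservation for strongly peaked states \cite{kop08}; at finite energy density and zero hopping the microcanonical shell is connected \cite{are22}. Breathers \cite{ma94} and localised invariant tori \cite{fsw86,bw08} also last forever, but have zero entropy. At finite density, transport and relaxation can be extremely slow \cite{bas11,drh15,iub19}, and stretched-exponential equilibration times were recently proved for a Brownian substitute of the dynamics \cite{as26}. These are finite-time statements. On the side of chaos, homoclinic tangles are known for three sites \cite{hen95}, and extensive entropy has been measured numerically \cite{ip21}. We know of no previous proof of chaos together with permanent confinement at finite density, uniformly in the size.

Our method descends from Mather's theory of action minimisers \cite{mat91,mat93}, whose momenta are known to vary little in nearly integrable systems \cite{bkz16}. We apply this mechanism one site at a time, which removes the dependence on the size. Chaos is produced by concatenating homoclinic orbits, as in \cite{ts89,br98}; see \cite{sli20} for a variational construction of positive entropy. The difficulty is to do both at once. Prescribing an itinerary destroys the periodicity on which the momentum bound rests, and without periodicity minimisers can reach unbounded velocities \cite{kks05}. We therefore reward the itinerary instead of imposing it, with a score of the kind used in sequence alignment \cite{lev66}.

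\paragraph{System}
On a ring of $L\ge5$ sites we consider $i\dot\psi_j=\partial H/\partial\psi_j^*$, where
\begin{align}\label{eq:ham}
H=\sum_j\Bigl[-J(\psi_j^*\psi_{j+1}+{\rm c.c.})+\e_jn_j+\frac\beta2n_j^2\Bigr],
\end{align}
$n_j=|\psi_j|^2$ and $J,\beta>0$. The potential is any real sequence, and $W$ denotes a number with $|\e_j|\le W/2$. Both $H$ and $S=\sum_jn_j$ are conserved. As in \cite{tsl}, localisation is measured by the participation fraction (PF), $\phi=S^2/(L\sum_jn_j^2)$.

Fix a density scale $n_*>0$ and put
\begin{align}
h=\sqrt{2J/\beta n_*},\qquad \omega=\sqrt{2J\beta n_*}.
\end{align}
A \emph{profile} is any sequence $\bar n_j\in[0,n_*]$. A solution is \emph{frozen} at this profile if, at all times considered,
\begin{align}\label{eq:frozen}
|n_j(t)-\bar n_j|\le Chn_*\quad\text{for every }j.
\end{align}
Here and below $C$ denotes absolute constants, which may change from line to line. The letter $c$ denotes one small absolute constant, fixed at the end of the proof. We assume $J\le c\beta n_*$.

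A profile has a \emph{spot} at $j$ if $\bar n_{j\pm2}=0$, and if on the \emph{core} $\{j-1,j,j+1\}$ the densities are at least $(1-c)n_*$ and the three frequencies $\e_i+\beta\bar n_i$ are equal. Different spots have disjoint cores. A spot can be placed on any three consecutive sites whose potentials differ by at most $c\beta n_*$. This is possible everywhere if $W\le c\beta n_*$, and at a positive fraction of the sites for independent uniform disorder of any width.

\paragraph{Methods}
We first bring the dynamics into Lagrangian form. Let $C_0\ge1$ be a constant to be chosen, and take $c\le1/2$ so small that $4C_0h\le1/2$. Write $a_j=\max(\bar n_j/n_*,4C_0h)$ and
\begin{align}
\psi_j=\sqrt{n_*b_j}\,e^{-i\theta_j},\quad b_j=a_j+hp_j,\quad \tau=\omega t.
\end{align}
From now on a dot means $d/d\tau$. The canonical pairs $(\theta_j,p_j)$ evolve under the Hamiltonian
\begin{align}\label{eq:resc}
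\sum_j\Bigl[\frac{p_j^2}2+\Omega_jp_j-\sqrt{b_jb_{j+1}}\cos(\theta_j-\theta_{j+1})\Bigr],
\end{align}
with $\Omega_j=(\e_j+\beta n_*a_j)/\omega$. In the box $\B=\{\max_j|p_j|\le C_0\}$, the bound \eqref{eq:frozen} holds with $C=5C_0$. We may modify \eqref{eq:resc} outside $\B$, since our solutions will turn out to stay inside. We set $b_j=a_j+h\chi(p_j)$, where $\chi$ is smooth, $\chi(p)=p$ for $|p|\le C_0$, $|\chi|\le2C_0$ and $|\chi'|,|\chi''|\le1$. Then $2C_0h\le b_j\le2$, and the first two derivatives of $\sqrt{b_j}$ with respect to $p_j$ are at most $\sqrt h$ in modulus.

Put $x_j=\theta_j-\Omega_j\tau$, and subtract a further $\pi$ if $j$ is the centre of a spot. The Hamiltonian becomes $|p|^2/2+V(x,p,\tau)$, where $V$ is the hopping term. The Hessian of $V$ in $p$ has three entries per row, each $O(\sqrt h)$. The Legendre transform $\Lag(x,v,\tau)$ is therefore smooth, uniformly convex in $v$, $2\pi$-periodic in each $x_j$, and within $2L$ of $|v|^2/2$. From $v_j=p_j+\partial_{p_j}V$, $\partial_{v_j}\Lag=p_j$ and $\partial_{x_j}\Lag=-\partial_{x_j}V$ we get
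\begin{align}\label{eq:site}
|\partial_{v_j}\Lag-v_j|\le\eta,\qquad|\partial_{x_j}\Lag|\le4,
\end{align}
where $\eta=C(c+\sqrt{C_0h})$. Once $C_0$ is fixed, $\eta$ can be made as small as we like by decreasing $c$; we always take $\eta\le1$. By Tonelli's theory \cite{bgh98}, the action $\int\Lag\,d\tau$ is weakly lower semicontinuous on $H^1$, it has minimisers with fixed endpoints, and its local minimisers are classical solutions.

Consider now a spot at $j$. The three $\Omega_i$ on its core coincide, the two bonds inside the core have strength $1+O(\eta)$, and the two bonds leaving it have strength $O(\eta)$. Let $\Theta$ be the mean of the three core angles, and let
\begin{align}
s=\tfrac12(x_{j+1}-x_{j-1}),\quad y=x_j-\tfrac12(x_{j+1}+x_{j-1}).
\end{align}
The Lagrangian of the isolated core is, up to a constant,
\begin{align}
\ell=\tfrac32\dot\Theta^2+\dot s^2+\tfrac13\dot y^2+U,\quad U=2-2\cos s\cos y.
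\end{align}
The derivatives of $\Lag-\ell$ with respect to core angles and velocities are at most $\eta$ (after enlarging the constant in $\eta$). By periodicity, two states that differ only on this core satisfy
\begin{align}\label{eq:noise}
|(\Lag-\ell)-(\Lag'-\ell')|\le C\eta\,(1+\ell+\ell').
\end{align}

We write $q=(s,y)$. The zeros of $U$ form the lattice $\Gamma=\{(k\pi,l\pi):k+l\text{ even}\}$, which is also the set of shifts of $q$ caused by adding multiples of $2\pi$ to the core angles. Let $D$ be the Jacobi distance on the $q$-plane, with line element $2[U(ds^2+dy^2/3)]^{1/2}$. It is a complete length metric inducing the usual topology, and the action $\int\ell\,d\tau$ of a path is at least its length. Let $\Lambda_k$ be the line $s=k\pi$, and $\sigma=D(\Lambda_k,\Lambda_{k+1})>0$. Our source of chaos is that there are two equally cheap ways across each strip, namely a phase slip on either bond of the core.

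\textbf{Lemma.} \emph{If $q\in\Lambda_0$ and $D(q,\Lambda_1)=\sigma$, then $q\in\Gamma$. Moreover, $D((0,0),(\pi,\pm\pi))=\sigma$.}

\emph{Proof.} The segment $s=y$ has length $8\sqrt{2/3}$, so $\sigma<8$. Take a shortest curve from $\Lambda_0$ to $\Lambda_1$. Between its endpoints it has $0<s<\pi$ and so avoids $\Gamma$. Reflections in the lines $y\in\pi\mathbb Z$ are isometries, so we may fold it into $0\le y\le\pi$. Away from $\Gamma$ it is a geodesic, and can be parametrised so that
\begin{align}
\ddot s=\sin s\cos y,\quad\ddot y=3\cos s\sin y,\quad\dot s^2+\tfrac13\dot y^2=U.
\end{align}
At an endpoint outside $\Gamma$ it is orthogonal to the line, so $\dot y=0$ there. If it touched $y=0$ or $y=\pi$ outside $\Gamma$, it would do so with $\dot y=0$. It would then lie in that line and have length $8$. Hence $0<y<\pi$ away from $\Gamma$.

Suppose that it starts at $(0,y_0)$ with $0<y_0<\pi$. We have $U=A^2+B^2$, where
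\begin{align*}
A=2\cos\tfrac s2\sin\tfrac y2,\qquad B=2\sin\tfrac s2\cos\tfrac y2.
\end{align*}
The function $f=\dot y/\sqrt3-B$ vanishes initially, and
\begin{align*}
\dot f={}&(\sqrt3-1)\cos^2\tfrac s2\,\sin y+(A-\dot s)\cos\tfrac s2\cos\tfrac y2\\
&+\sqrt3\,f\sin\tfrac s2\sin\tfrac y2.
\end{align*}
When $f\ge0$, the energy relation gives $\dot s^2\le A^2$, so that $\dot f>0$. Thus $f$ increases strictly and has a positive limit at the far end. But if that end is outside $\Gamma$, then $f=-B\le0$ there; and if it is $(\pi,\pi)$, then $U\to0$ and $f\to0$. This contradiction shows that the curve starts at $(0,0)$. By the isometry $q\mapsto(\pi,\pi)-q$ it ends at $(\pi,\pi)$. Reflection in $y=0$ gives the other sign. $\square$

By the Lemma and compactness, for small $\rho>0$,
\begin{align}
\mu(\rho)=\min_{q\in\Lambda_0,\ D(q,\Gamma)\ge\rho}D(q,\Lambda_1)-\sigma>0.
\end{align}
On the strip $k\pi\le s\le(k+1)\pi$ define
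\begin{align*}
u(q)=k\sigma+\min\{\sigma,D(q,\Lambda_k)\}.
\end{align*}
This function equals $k\sigma$ on $\Lambda_k$ and is $1$-Lipschitz for $D$. The difference $u-\sigma s/\pi$ is $\Gamma$-periodic and bounded by $\sigma$. For a time interval $I$, on which the path runs from $q_-$ to $q_+$, we define the \emph{excess}
\begin{align}
X(I)=\int_I\ell\,d\tau-u(q_+)+u(q_-).
\end{align}
It is nonnegative, additive, and invariant under shifts by $\Gamma$. Since $u(q_+)-u(q_-)\le2\sigma+(\sigma/\pi)\int_I|\dot s|\,d\tau$,
\begin{align}\label{eq:ell}
\int_I\ell\,d\tau\le2X(I)+C|I|\qquad(|I|\ge1).
\end{align}

It remains to define the reward. Let $10r$ be the smallest distance between distinct points of $\Gamma$, so that $10r\le\sigma$. Discs are closed, taken in the metric $D$, and centred on $\Gamma$. A \emph{transit} with sign $\pm$ is a time interval on which $q$ runs from the $r$-disc of some $\gamma\in\Gamma$ to that of $\gamma+(\pi,\pm\pi)$. Its action is at least $\sigma/2$. A \emph{reading} of a word $w\in\{\pm\}^{\mathbb N}$ consists of $m$ successive non-overlapping transits and indices $i_1<\dots<i_m$, such that the signs of the transits are $w_{i_1},\dots,w_{i_m}$. Its score is
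\begin{align}\label{eq:score}
Q\,[\,1.01\,m-(i_m-m)\,],
\end{align}
where $Q>0$ is small and the empty reading has $m=i_m=0$. Letters that are read are rewarded, and letters that are skipped are penalised. Let $R$ be the best score along the path. Deleting one transit from a reading lowers its score by at most $3Q$.

Assign a word to each spot. Among paths on the torus $\mathbb T^L$ with $x(0)=x(T)=0$, we minimise
\begin{align}\label{eq:A}
\mathcal A=\int_0^T\!\Lag\,d\tau-\sum_{\rm spots}\bigl[(\sigma-Q)N+R\bigr].
\end{align}
For each spot, $q$ is lifted to the plane with $q(0)=0$, and $N=s(T)/\pi$ is an integer. We have $|N|\le\int|\dot s|\,d\tau$ and $R\le CQ\int\ell\,d\tau$, so $\mathcal A$ is coercive for small $Q$. Along a minimising sequence $m$ and $i_m$ are bounded, and uniform limits of transits are transits. Hence $R$ is upper semicontinuous along such a sequence, and a minimiser exists.

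\paragraph{Results}
Our main result is the following.

\textbf{Theorem.} \emph{There are absolute constants $c,C>0$ such that, if $J\le c\beta n_*$, the following holds for every $L\ge5$, every potential and every profile.}

\emph{(a) For any prescribed initial phases, there is a solution with these phases that satisfies \eqref{eq:frozen} for all $t\ge0$.}

\emph{(b) If the profile has $M\ge1$ spots, there is an ergodic invariant probability measure $\nu$, carried by solutions that satisfy \eqref{eq:frozen} for all $t\in\mathbb R$, whose Kolmogorov-Sinai entropy is at least $M\omega/C$. For $\nu$-almost every solution, at least $M/C$ Lyapunov exponents are positive, and the mLE $\lambda$ obeys}
\begin{align}\label{eq:mle}
\frac{M\omega}{CL}\le\lambda\le C\omega.
\end{align}

\emph{Proof of (a).} Minimise $\int_0^T\Lag\,d\tau$ on the torus, with $x(0)=x(T)$ given by the prescribed phases and $T\ge1$. On a unit interval $I$, replace the single coordinate $x_j$ by uniform motion along the shorter arc between its endpoints. Minimality and \eqref{eq:site} give
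\begin{align}\label{eq:lock}
\tfrac12\int_I\dot x_j^2\,d\tau\le\tfrac12\pi^2+4\pi+\int_I(|\dot x_j|+\pi)\,d\tau.
\end{align}
Thus $\int_I\dot x_j^2\,d\tau\le C$. As $|p_j-\dot x_j|\le1$ and $|\dot p_j|\le4$, it follows that $|p_j|\le C$ throughout $I$. This constant does not depend on $C_0$, and we take $C_0$ larger. The minimiser then stays in $\B$ and solves the true DNLS. Along a sequence $T\to\infty$ the initial momenta converge, and the limit is the required initial condition. $\square$

\emph{Proof of (b).} Take a minimiser of \eqref{eq:A} with $T$ large. In Steps 1--4 we fix one spot and vary only its core. Because $u(q(T))=\sigma N$, the core path minimises
\begin{align}\label{eq:core}
X([0,T])+QN-R+\int_0^T(\Lag-\ell)\,d\tau.
\end{align}

\emph{Step 1: local comparison.} On an interval $I$ with $|I|\ge2$, replace the core path by another one, marked by a prime, with the same endpoints on $\mathbb T^3$. After $I$ the lift of $q$ is only shifted by an element of $\Gamma$, so all transits outside $I$ survive. At most $2+(2/\sigma)\int_I\ell\,d\tau$ transits of a reading are lost, and $N$ changes by at most $\int_I(|\dot s|+|\dot s'|)\,d\tau$. With \eqref{eq:noise}, minimality gives
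\begin{align*}
X(I)\le X'(I)+C(Q+\eta)\int_I(1+\ell+\ell')\,d\tau.
\end{align*}
For small $Q+\eta$, Eq.~\eqref{eq:ell} turns this into
\begin{align*}
X(I)\le2X'(I)+C(Q+\eta)|I|.
\end{align*}

We choose the new path as follows. In the first time unit it moves straight from $q_-$ to a nearest point of $\Gamma$. It rests there, and in the last time unit it moves straight to a nearest $\Gamma$-translate of $q_+$. The angle $\Theta'$ moves uniformly, by at most $\pi$; this suffices to match the endpoint on $\mathbb T^3$, because $2\pi$ may be added to all three angles at once. We obtain
\begin{align}\label{eq:local}
X(I)\le\frac{3\pi^2}{|I|}+g(q_-)+g(q_+)+C(Q+\eta)|I|,
\end{align}
where $g$ accounts for the straight segments. It is bounded, and tends to zero as $q$ approaches $\Gamma$. In particular, by \eqref{eq:ell}, $\int_I\ell\,d\tau\le C$ on unit intervals, with $C$ independent of $C_0$.

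\emph{Step 2: the excess is locally small.} Put $\xi=\min\{r,\mu(r/2)/3\}$. Choose $\rho\le\xi/2$ such that $g\le\xi/6$ on all $\rho$-discs. A time at which $q$ lies in a $\rho$-disc is a \emph{rest time}; $0$ and $T$ are rest times.

Suppose that an interval $I$ has no rest time and that $X(I)\le Y:=3\pi^2/2+2\sup g+1$. Each complete passage from a line $\Lambda_k$ to $\Lambda_{k+1}$ has excess at least $\mu(\rho)$. So $s$ increases by at most $\pi(Y/\mu(\rho)+2)$, which bounds the increase of $u$ and hence $\int_I\ell\,d\tau$. Since $U$ is bounded below outside the $\rho$-discs, $|I|$ is smaller than a constant $T_1$. We enlarge $T_1$ so that $T_1\ge9\pi^2/\xi$, and require $3C(Q+\eta)T_1\le\xi/3$, with $C$ from \eqref{eq:local}.

By \eqref{eq:local}, every interval of length $T_1$ has excess at most $Y$, and therefore contains a rest time. Consequently each such interval lies in an interval $I$ whose endpoints are rest times, with $T_1\le|I|\le3T_1$. Applying \eqref{eq:local} again yields
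\begin{align}\label{eq:small}
X(I)\le\xi.
\end{align}

\emph{Step 3: the minimiser is a frozen solution.} Call the successive distinct $2r$-discs visited by $q$ its \emph{itinerary}. Let $\gamma$ and $\gamma'$ be consecutive centres. The passage between their discs takes at most the time $T_1$, so its excess is at most $r$. If $s(\gamma')\le s(\gamma)$, the passage would have action at least $6r$ while $u$ rises by at most $4r$, a contradiction. So $s$ increases strictly along the itinerary, which has at most one centre on each of $\Lambda_0,\dots,\Lambda_N$.

We claim that $q$ comes within $r/2$ of each centre $\gamma\in\Lambda_k$ of its itinerary. Enclose a visit to the disc of $\gamma$ in an interval $I$ as in \eqref{eq:small}. Let $\gamma_\pm$ be the centres within $\rho$ of $q_\pm$. If one of them is $\gamma$, we are done. Otherwise $s(\gamma_-)<k\pi<s(\gamma_+)$, so the path crosses $\Lambda_k$ at some point $q_0$. Afterwards it either reaches $\Lambda_{k+1}$, or ends within $\rho$ of that line with $u\le(k+1)\sigma$. In both cases
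\begin{align*}
D(q_0,\Lambda_{k+1})-\sigma\le\xi+\rho<\mu(r/2).
\end{align*}
Hence $q_0$ is within $r/2$ of a point of $\Gamma$. That point lies on $\Lambda_k$ and belongs to the itinerary, so it is $\gamma$.

Select one such time for every centre, and move the endpoints of the transits of an optimal reading to the selected times. Their order is preserved. The reading now survives all uniformly small perturbations of the path, so these cannot decrease $R$; nor do they change $N$. As this holds for every spot, our path is a local minimiser of $\int\Lag\,d\tau$, and thus a classical solution.

The bound $\int_I\dot x_j^2\,d\tau\le C$ on unit intervals holds on the cores by Step 1. On the other sites it follows from \eqref{eq:lock}, since the rewards do not involve them. As in (a), a sufficiently large absolute $C_0$ ensures that the solution stays in $\B$.

\emph{Step 4: the minimiser reads its word.} We now fix $Q$ so small that Steps 1--3 apply whenever $\eta\le Q$. By the Lemma, there is an integer $T_2$ such that $q$ can move from $(0,0)$ to $(\pi,\pm\pi)$ in time $T_2$ with excess at most $Q/400$. (Truncate the zero-energy orbit near its ends, and close it with short segments.) Take $T=N_0T_2$.

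Compare the core path with the one that spells $w_1,\dots,w_{N_0}$ by such moves, while $\Theta'$ moves uniformly by at most $\pi$. For the latter,
\begin{align*}
X'+QN'-R'\le-\frac{3QN_0}{400}+\frac{3\pi^2}{2T}.
\end{align*}
By \eqref{eq:noise} and Step 1, the last term of \eqref{eq:core} differs between the two paths by at most $C\eta T$. We make our final choice of $c$ so that $C\eta T_2\le Q/800$ and $\eta\le Q$. For large $N_0$, minimality and $X\ge0$ then give $QN-R\le-QN_0/200$. For an optimal reading this says
\begin{align}\label{eq:read}
(N-m)+(i_m-m)\le\frac m{100}-\frac{N_0}{200}.
\end{align}
Distinct transits cross distinct strips, by Step 3, so both brackets are nonnegative. Therefore $m\ge N_0/2$ and $N,i_m\le1.01\,m$.

\emph{Step 5: entropy.} Choose $\delta>0$ so small that two paths starting at $0$, whose angles stay within $\delta$, have equal $N$ and $D(q,\tilde q)\le r$ at every spot and time. Fix a minimiser $x$, and let $\tilde x$ be a minimiser for other words that stays within $\delta$ of it. Every $r$-disc visited by $\tilde q$ has its centre in the itinerary of $q$. The sign of a transit of $\tilde q$ is thus determined by $x$ and by the strip that is crossed.

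Now draw the words of $\tilde x$ by independent fair coin tosses. At a given spot, a reading that obeys \eqref{eq:read} involves a choice of $m$ strips and $m$ indices, after which $m$ letters are dictated by $x$. The probability that the word admits such a choice is at most
\begin{align*}
\sum_{m\ge N_0/2}\binom{\lfloor1.01m\rfloor}{m}^2\,2^{-m}\le\sum_{m\ge N_0/2}2^{-0.8m}\le2^{-N_0/3}
\end{align*}
for large $N_0$. For all $M$ spots together it is at most $2^{-MN_0/3}$. Take a maximal family of minimisers that are pairwise more than $\delta$ apart at some time. Every choice of words has a minimiser within $\delta$ of a member. The family therefore has at least $2^{MT/3T_2}$ members, all of them DNLS trajectories that stay in $\B$ during $[0,T]$.

We finish with two standard facts. First, for a continuous flow on a compact space, the empirical measures of $\delta$-separated families of orbit segments have an invariant limit point whose entropy is at least the exponential growth rate of the families (proof of Theorem 8.6 in \cite{wal82}). We apply this on a ball $S\le{\rm const}$. The limit is supported in the closed set $\B$, and so, by invariance, on trajectories that never leave $\B$. One of its ergodic components $\nu$ has entropy at least $M\omega\ln2/(3T_2)$ per unit of physical time. Second, the entropy of an ergodic, compactly supported measure of a smooth flow is at most the sum of its positive Lyapunov exponents \cite{rue78}. On $\B$ the Hessian of \eqref{eq:resc} has a bounded number of bounded entries per row, so each exponent is at most $C\omega$. At most $L$ of them are positive. The remaining claims follow. $\square$

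We next check that the confinement is not energetic. Let $W\le c\beta n_*$, with $c\le1/10$, and let $h$ be small. Take a set $F$ of at least $L/2$ sites, disjoint from the five-site spots, with $|F|$ divisible by four. Keep the profile fixed outside $F$. On $F$, choose signs $z_j=\pm1$ with zero sum and put
\begin{align}\label{eq:family}
\bar n_j=\frac{n_*}2+\frac{n_*}8z_j-\frac{\e_j}\beta.
\end{align}
These exponentially many profiles have exactly the same norm and on-site energy. They range from an alternating pattern to a macroscopic step. Each has its own chaotic measure $\nu$, and the supports are disjoint.

Take a state frozen at one of them, and signs $z'_j$ with $\sum z'_j=\sum z_jz'_j=0$. Keeping all phases fixed, add
\begin{align*}
\frac{n_*}8\bigl[(1+\zeta)(z_j\cos\alpha+z'_j\sin\alpha)-z_j\bigr]
\end{align*}
to the densities on $F$, with $0\le\alpha\le\pi$ and $|\zeta|\le1/10$. They remain above $n_*/5$, and $S$ is unchanged. The energy changes by
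\begin{align*}
\frac{\beta n_*^2|F|}{128}\bigl[(1+\zeta)^2-1+O(h)\bigr],
\end{align*}
where the error is also $O(h)$ after differentiation in $\zeta$. A unique continuous $\zeta(\alpha)=O(h)$, with $\zeta(0)=0$, therefore keeps the energy constant. This gives a path \emph{within the exact microcanonical shell} to a state with the pattern $-z$. The frozen trajectory forever differs from that state by about $n_*/4$ on at least half of the lattice.

The Theorem also separates the mLE from the PF. Place $M$ spots on disjoint blocks of five sites, fill further sites to density $n_*$ until $L'$ sites are occupied, and leave the rest empty. At all times,
\begin{align}
\phi=\frac{L'}L\bigl[1+O(c+hL/L')\bigr].
\end{align}
At fixed $M/L$ and small $h$, the PF thus ranges from about $3M/L$ to about $1-2M/L$, while the size-independent bounds \eqref{eq:mle} on the mLE stay the same.

Finally, spots need not be put in by hand. Let $W\le c\beta n_*/4$, and draw the $\bar n_j$ independently and uniformly from $[0,n_*]$. Each block of five sites lies within $hn_*$ of a spot with probability at least $h^4/C$. Making these spots exact only increases the constant in \eqref{eq:frozen} by one. By the law of large numbers, a typical profile on a long ring therefore supports frozen motion with extensive entropy.

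\paragraph{Discussion/Conclusion}
The confinement seen in \cite{tsl} was attributed to stability islands and was understood to be effective only, since invariant tori do not divide a high-dimensional energy shell. Our trajectories need no dividing surface. A minimiser cannot accumulate momentum on any site, because that site could lower the action by making fewer turns. This comparison works under arbitrary bounded forcing by the neighbours, chaotic or not, and involves no small denominators. It also shows that disorder is not required: the Theorem includes $W=0$. Even in the clean lattice, the link between a positive mLE and thermalisation \cite{cas09} can hold at most for typical initial conditions.

Two limitations should be stated. We have not computed $c$, so we make no claim for the particular parameters simulated in \cite{tsl}. Nor have we shown that the frozen chaotic trajectories have positive Liouville measure, and our result is compatible with the eventual thermalisation of almost every state of a large lattice. Chaos on a set of positive measure was only recently established even for the standard map \cite{oai26,sli26}, and we leave the corresponding DNLS problem open.

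In conclusion, at strong interaction and for any disorder, permanently frozen trajectories exist near every density profile, and they can have an extensive number of positive Lyapunov exponents. Neither a positive mLE nor extensive entropy guarantees thermalisation, at any lattice size or on any timescale.

\end{document}
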